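# A short proof of the Genovese–Wasserman theorem on wavelet confidence balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genovese and Wasserman proved that confidence balls built from wavelet estimators and Stein's unbiased risk estimate have asymptotically exact coverage, uniformly over Besov balls. We give a short proof. For universal and restricted SureShrink thresholds it consists of one identity, one first-moment count and the i.i.d. central limit theorem. For modulators, Cauchy–Schwarz replaces the count. A separate argument proves their conjecture on smaller thresholds and shows that SureShrink needs no lower restriction on its thresholds.

## 1. The theorem

### Functions

Let $\phi_1,\phi_2,\dots$ be an orthonormal wavelet basis of $L^2[0,1]$. Its indices fall into blocks: the scaling block $I_*=\{1,\dots,2^{J_0}\}$, and the levels $I_j=\{2^j+1,\dots,2^{j+1}\}$ for $j\ge J_0$. For $f=\sum_i\mu_i\phi_i$ and $n=2^J$, put $\mu^n=(\mu_1,\dots,\mu_n)$ and $f_n=\sum_{i\le n}\mu_i\phi_i$. Unmarked norms are Euclidean. Define

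$$
\mathcal F(\gamma,c)=\{f:\ \|\mu_{I_*}\|\le c,\quad \|\mu_{I_j}\|\le c\,2^{-j\gamma}\text{ for all }j\ge J_0\}.
$$

In the Besov ball $\mathcal B^\varsigma_{p,q}(c)$ one has $\|\mu_{I_j}\|_p\le c\,2^{-j(\varsigma+1/2-1/p)}$. Comparing the $\ell^p$ and $\ell^2$ norms places this ball in $\mathcal F(\gamma,c)$ with $\gamma=\varsigma-(1/p-1/2)_+$. This is the parameter $\gamma$ of Genovese and Wasserman [GW]. Their union of Besov balls $\mathcal F_{\eta,c}$ lies in $\mathcal F(1/2+\eta,c)$.

### Data

As in [GW, Section 7], the empirical coefficients are independent normals with known $\sigma$:

$$
X\sim N(\bar\mu,\ \sigma^2n^{-1}\mathrm{Id}_n),\qquad \|\bar\mu-\mu^n\|\le Cn^{-1/2}. \tag{1}
$$

The appendix verifies (1) for the discrete wavelet transform of the regression data $y_k=f(k/n)+\sigma\varepsilon_k$ when $\gamma>1/2$. We standardize:

$$
Y=\sqrt nX/\sigma=\theta+z,\qquad \theta=\sqrt n\,\bar\mu/\sigma,\qquad z\sim N(0,\mathrm{Id}_n).
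$$

### Estimators

Each estimator $\hat\theta$ comes with numbers $d_i$, which define Stein's risk estimate

$$
S=\|Y-\hat\theta\|^2+2\sum_i d_i-n.
$$

*Soft thresholding* uses $\eta_t(x)=\operatorname{sgn}(x)(|x|-t)_+$ and sets

$$
\hat\theta_i=\eta_{t_i}(Y_i),\qquad d_i=\mathbf 1\{|Y_i|>t_i\},
$$

with $t_i=0$ on $I_*$. Outside $I_*$, the universal rule takes $t_i=\rho:=\sqrt{2\log n}$. Restricted SureShrink minimizes $S$ over thresholds in $[\varrho\rho,\rho]$, using either one common threshold or one per level.

*Modulation* sets $\hat\theta_i=\xi_iY_i$ and $d_i=\xi_i$. The monotone modulator minimizes $S$ over nonincreasing $\xi\in[0,1]^n$ that are constant on blocks.

### Confidence sets

Put $\hat\mu=\sigma\hat\theta/\sqrt n$, let $u_\alpha$ be the upper $\alpha$-quantile of $N(0,1)$, and fix $\delta>0$. Define

$$
\mathcal D_n=\Big\{v\in\mathbb R^n:\ \|v-\hat\mu\|^2\le\sigma^2\Big(\frac Sn+\frac{\hat\tau u_\alpha}{\sqrt n}\Big)\Big\},
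$$

$$
\mathcal A_n=\Big\{\sum_{i\le n}v_i\phi_i:\ v\in\mathcal D_n\Big\},\qquad
\mathcal C_n=\{g:\ \operatorname{dist}_{L^2}(g,\mathcal A_n)\le\delta/\sqrt n\}.
$$

For thresholding, $\hat\tau^2=2$. For modulation, $\hat\tau^2$ is the positive part of

$$
\frac2n\sum_i(2\xi_i-1)^2+\frac4n\sum_i(1-\xi_i)^2(Y_i^2-1). \tag{2}
$$

Formula (23) of [GW] is printed with the factor $X_i^2-\sigma^2/n$ squared. Our proof covers that version too.

**Theorem A.** *Let $\gamma>1/2$ and $1/\sqrt2<\varrho\le1$. Use either the monotone modulator, or soft thresholding with arbitrary data-dependent thresholds $t_i\in[\varrho\rho,2\rho]$ for $i\notin I_*$. Then*

$$
\sup_{f\in\mathcal F(\gamma,c)}\big|P(\mu^n\in\mathcal D_n)-(1-\alpha)\big|\to0. \tag{3}
$$

*The same holds for $P(f_n\in\mathcal A_n)$, and*

$$
\liminf_{n\to\infty}\ \inf_{f\in\mathcal F(\gamma,c)}P(f\in\mathcal C_n)\ge1-\alpha. \tag{4}
$$

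This contains the main result of [GW]: Theorems 3.1, 3.2 and 3.3, including their extension to unions of Besov balls. The proof also gives their limit theorem for the pivot process, Theorem 7.2.

## 2. Previous work and what is new

The construction goes back to Stein [S] and was developed by Li [L] and by Beran and Dümbgen [BD].

To my knowledge, the only existing proof of the full theorem is that of [GW]. For thresholding, it establishes weak convergence of a process indexed by the thresholds. This takes an equicontinuity lemma, a uniform Lindeberg condition, a comparison in the Prohorov metric, and explicit variance and covariance formulas together with their limits. For modulators, it invokes the confidence set theorem of [BD].

Bellec and Zhang [BZ] give a short route for a *deterministic* threshold. They isolate a chi-square term, as in (5) below, and bound the remainder by their second-order Stein formula. That formula requires $\sum_i d_i$ to be the divergence of the estimator. It therefore does not apply directly to SureShrink or to the monotone modulator, where $d_i$ ignores the dependence of the tuning on the data. The confidence sets of [B], [CL] and [RV] are different constructions.

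This paper contributes two things.

1. **An elementary proof of Theorem A (Section 3).** It needs no process convergence, Lindeberg condition, covariance calculation or Stein formula, and it uses no result of [GW], [BD] or [BZ]. We keep one idea from [GW, Lemma 7.1], namely separating the coordinates with $|\theta_i|\le1$. They use it to compare the pivot at two thresholds. We use it to compare the pivot directly with $n-\|z\|^2$, whose law does not depend on $f$. This makes their other steps unnecessary, and it lets every coefficient have its own data-dependent threshold.

2. **Removal of the restrictions (Section 4).** Remark 3.3 of [GW] conjectures that $\varrho>0$ suffices for SureShrink, and states that the theorem fails for $\varrho=0$. We prove (3) for every $\varrho\in[0,1]$ and every $\gamma>0$. Theorem A does not depend on this extension.

## 3. Proof of Theorem A

Constants $C$ and the symbols $O_P,o_P$ are uniform over $f\in\mathcal F(\gamma,c)$.

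### 3.1. Reduction

Put

$$
L=\|\hat\theta-\theta\|^2,\qquad W=\sum_i(z_i^2-1),\qquad R=\sum_i\big[z_i(\hat\theta_i-\theta_i)-d_i\big].
$$

Expanding $\|Y-\hat\theta\|^2=\|z-(\hat\theta-\theta)\|^2$ gives

$$
L-S=-W+2R. \tag{5}
$$

It suffices to prove

$$
R=o_P(\sqrt n),\qquad L=o_P(n),\qquad \hat\tau^2=2+o_P(1). \tag{6}
$$

Indeed, let $L'=n\|\hat\mu-\mu^n\|^2/\sigma^2$. By (1), $|\sqrt{L'}-\sqrt L|\le C$, so (6) gives $L'-L=o_P(\sqrt n)$. The event $\mu^n\in\mathcal D_n$ is $L'-S\le\hat\tau u_\alpha\sqrt n$. By (5) and (6) it reads

$$
-W/\sqrt{2n}\le u_\alpha+o_P(1).
$$

The central limit theorem for the i.i.d. variables $z_i^2-1$ gives (3). The event $f_n\in\mathcal A_n$ is the same event. For large $n$ it implies $f\in\mathcal C_n$, because $\|f-f_n\|_{L^2}\le Cn^{-\gamma}\le\delta/\sqrt n$. This gives (4).

Smoothness enters the proof of (6) through one bound. Let $m$ be the least power of two that is at least $\max(2^{J_0},n^{1/(1+2\gamma)})$. Summing over levels and using (1) gives $\sum_{i>m}\theta_i^2\le C(1+nm^{-2\gamma})\le Cm$. Hence

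$$
\sum_i\min(\theta_i^2,1)\ \le\ m+\sum_{i>m}\theta_i^2\ \le\ Cm. \tag{7}
$$

### 3.2. Thresholding

Let $G=\{i\notin I_*:|\theta_i|\le1\}$. Call $i$ *ordinary* if $i\in G$ and $|z_i|\le\varrho\rho-1$, and let $N$ count the other indices. By (7) and the bound $P(|z_i|>x)\le2e^{-x^2/2}$,

$$
EN\le Cm+2ne^{-(\varrho\rho-1)^2/2}\le Cn^{1/(1+2\gamma)}+n^{1-\varrho^2+o(1)}.
$$

Both $1/(1+2\gamma)$ and $1-\varrho^2$ are less than $1/2$. So $\rho^2N=o_P(\sqrt n)$ by Markov's inequality.

An ordinary index has $|Y_i|\le t_i$, so $\hat\theta_i=d_i=0$. It contributes exactly $-z_i\theta_i$ to $R$ and $\theta_i^2$ to $L$.

With probability at least $1-2n^{-3}$ we have $\max_i|z_i|\le2\rho$. On that event every index satisfies $|\hat\theta_i-\theta_i|\le|z_i|+t_i\le4\rho$. Therefore

$$
\Big|R+\sum_{i\in G}z_i\theta_i\Big|\le C\rho^2N,\qquad
L\le\sum_{i\in G}\theta_i^2+16\rho^2N. \tag{8}
$$

The set $G$ is deterministic, so $\sum_{i\in G}z_i\theta_i$ is centred with variance $\sum_{i\in G}\theta_i^2\le Cm=o(n)$. This proves (6). ∎

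### 3.3. Modulation

For $\xi\in[0,1]^n$ constant on blocks, let $D(\xi)=\sum_i[\xi_i^2+(1-\xi_i)^2\theta_i^2]$. We have $S=\sum_i[\xi_i^2+(1-\xi_i)^2(Y_i^2-1)]$, and substituting $Y=\theta+z$ gives

$$
\begin{aligned}
R&=\sum_i\big[\xi_i(z_i^2-1)-(1-\xi_i)\theta_iz_i\big],\\
S-W-D&=\sum_i\big[-\xi_i(2-\xi_i)(z_i^2-1)+2(1-\xi_i)^2\theta_iz_i\big].
\end{aligned}
$$

Define $Q\ge0$ by the following sum over blocks $I$, with $0/0=0$:

$$
Q^2=\sum_I\left[\frac{\big(\sum_{i\in I}(z_i^2-1)\big)^2}{|I|}+\frac{\big(\sum_{i\in I}\theta_iz_i\big)^2}{\|\theta_I\|^2}\right].
$$

Each block contributes at most $3$ to $EQ^2$, so $Q^2=O_P(\log n)$. By Cauchy–Schwarz, for all such $\xi$ at once,

$$
|R|\le Q\sqrt D,\qquad |S-W-D|\le2Q\sqrt D. \tag{9}
$$

Now let $\xi$ be the minimizer. The competitor $\xi^0_i=\mathbf 1\{i\le m\}$ has $D_0:=D(\xi^0)\le Cm$ by (7). Since $S(\xi)\le S(\xi^0)$, (9) gives

$$
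D-2Q\sqrt D\le D_0+2Q\sqrt{D_0}.
$$

Completing squares, $\sqrt D\le\sqrt{D_0}+2Q$, so $D=O_P(m)$. By (9) and (5),

$$
R=O_P(\sqrt{m\log n})=o_P(\sqrt n),\qquad S=o_P(n),\qquad L=o_P(n).
$$

Finally, $\sum_i\xi_i^2\le\sum_i\xi_i\le\sqrt{nD}=o_P(n)$. So the first term of (2) is $2+o_P(1)$, and the second equals $4(S-\sum_i\xi_i^2)/n=o_P(1)$. In the version printed in [GW], the second term is instead

$$
\frac{4\sigma^2}{n^2}\sum_i(1-\xi_i)^2(Y_i^2-1)^2\le\frac C{n^2}\Big(\|\theta\|^2D+\sum_i(z_i^4+1)\Big)=o_P(1),
$$

since $\|\theta\|^2\le Cn$. This proves (6) and completes the proof of Theorem A. ∎

### 3.4. Further consequences of the same proof

**The pivot process.** The bounds in (8) do not involve the thresholds. Hence the pivot process $\sigma^2(L-S)/\sqrt n$ of [GW] is within $o_P(1)$, in supremum norm, of the single variable $-\sigma^2W/\sqrt n$. It therefore converges, uniformly in $f$, to a process with constant paths and marginal law $N(0,2\sigma^4)$. This is their Theorem 7.2.

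**The endpoint.** Remark 3.2 of [GW] also allows Besov bodies with $p<2$ and $\gamma=1/2$. The proof of (3) for modulators used only $\gamma>0$. For thresholding it used only $\sum_i\min(\theta_i^2,1)=O(n^\kappa)$ with some $\kappa<1/2$. At the endpoint, $\min(x^2,1)\le|x|^p$ bounds this sum by $C\big(l+(n/l)^{p/2}\big)$ for every dyadic $l\ge 2^{J_0}$. Taking $l\asymp n^{p/(p+2)}$ gives $\kappa=p/(p+2)<1/2$. So (3) holds there too, in model (1).

**Thresholding with estimated variance.** Replace $\sigma^2$ by $\hat\sigma^2=2\sum_{i>n/2}X_i^2$, and put $V=\hat\sigma^2/\sigma^2$. Since $\sum_{i>n/2}\theta_i^2\le C$,

$$
n(V-1)=2\sum_{i>n/2}(z_i^2-1)+O_P(1).
$$

With probability tending to one, the universal and restricted SureShrink thresholds stay in the range of Theorem A, with a slightly smaller $\varrho$. The risk estimate gains the term $(V-1)(2\sum_i d_i-n)$, and $\sum_i d_i\le N$. Up to $o_P(\sqrt n)$, this only reverses the signs of the last $n/2$ summands of $W$ in (5). The normal limit is unchanged, so (3) and (4) still hold.

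## 4. Unrestricted SureShrink

In this section there is one threshold $t_j\in[0,\rho]$ for each level $J_0\le j<J$.

**Theorem B.** *In model (1), let $\gamma>0$ and let $\hat t=(\hat t_j)$ be data-dependent.*

*(a) If the estimator is uniformly consistent, that is, $L=o_P(n)$, then (3) holds. If $\gamma>1/2$, so does (4).*

*(b) The estimator is uniformly consistent whenever $\hat t$ minimizes $S$ over a set containing a deterministic point $t^0$ with $t_j^0\ge\sqrt{2\log 2^j}$ for all $j$.*

Part (b) covers global and levelwise minimization over $[\varrho\rho,\rho]$ for every $\varrho\in[0,1]$. It also covers the usual levelwise range $0\le t_j\le\sqrt{2\log2^j}$ of [DJ].

We need a classical maximal inequality for monotone processes (see [P]), and include its proof.

**Lemma.** *Let $h_1,\dots,h_r$ be independent random functions on $[a,b]$, each monotone and right-continuous, with $\sup_t|h_i(t)|\le H_i$ and $EH_i^2<\infty$. Then*

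$$
E\sup_t\Big|\sum_i\big(h_i(t)-Eh_i(t)\big)\Big|\le10\Big(\sum_iEH_i^2\Big)^{1/2}.
$$

*Proof.* Comparison with an independent copy bounds the left side by $2E\sup_t|\sum_ie_ih_i(t)|$, where the $e_i$ are independent random signs. Condition on the $h_i$ and $H_i$, and put $w_i=h_i(b)-h_i(a)$. By monotonicity,

$$
h_i(t)=h_i(a)+w_iP(T_i\le t)
$$

for some auxiliary variables $T_i$ independent of the signs.

For fixed $T_i$, the sums $\sum_ie_iw_i\mathbf 1\{T_i\le t\}$ are partial sums taken in increasing order of $T_i$. By Doob's $L^2$ inequality, their expected maximum modulus is at most $2(\sum w_i^2)^{1/2}\le4(\sum H_i^2)^{1/2}$. By Jensen's inequality this bound survives averaging over the $T_i$. The term $\sum_ie_ih_i(a)$ adds at most $(\sum H_i^2)^{1/2}$. Now take expectations and use Jensen's inequality once more. ∎

*Proof of Theorem B.* The map $x\mapsto x-\eta_t(x)$ is 1-Lipschitz and bounded by $t$. So for $0\le a\le t\le\rho$,

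$$
\begin{aligned}
|\eta_t(Y_i)-\theta_i|&\le(|z_i|-a)_++\min(|\theta_i|,2\rho),\\
\mathbf 1\{|Y_i|>t\}&\le\mathbf 1\{|z_i|>a-1\}+\mathbf 1\{|\theta_i|>1\}.
\end{aligned} \tag{10}
$$

Let $R_j(t)$ be the contribution of level $j$ to $R$ at threshold $t$. Put

$$
M_j(a)=\sup_{a\le t\le\rho}|R_j(t)|,\qquad q(a)=E\big[(1+z_1^4)\mathbf 1\{|z_1|>a-1\}\big].
$$

The function $q$ decreases from $4$ to $0$.

Both $z_i(\eta_t(Y_i)-\theta_i)$ and $\mathbf 1\{|Y_i|>t\}$ are monotone and right-continuous in $t$. They have the same expectation, by Gaussian integration by parts. Applying the lemma to each, with (10) and (7), gives

$$
EM_j(a)\le C\Big(\sqrt{2^jq(a)}+\rho\sqrt m\Big), \tag{11}
$$

where $C$ does not depend on $a$. Summed over all levels, the second term is at most $CJ\rho\sqrt m=o(\sqrt n)$, because $\gamma>0$. The scaling block contributes $O_P(1)$ to $R$.

*(a)* Fix $a>0$ and an integer $k\ge1$. If $\hat t_j<a$, then $|\hat\theta_i-\theta_i|\ge|z_i|-a$ on $I_j$, and so

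$$
L\ge\#\{i\in I_j:\ |z_i|>a+1\}.
$$

For each of the $k$ levels $j\ge J-k$, this count exceeds $2^{-k-1}nP(|z_1|>a+1)$ with probability tending to one, by the law of large numbers. But $L=o_P(n)$. So with probability tending to one, $\hat t_j\ge a$ on all these levels, and then

$$
|R|\le O_P(1)+\sum_{j<J-k}M_j(0)+\sum_{j\ge J-k}M_j(a).
$$

By (11), the two sums have total expectation at most

$$
C\sqrt n\,\big(2^{-k/2}+\sqrt{q(a)}\big)+o(\sqrt n).
$$

Apply Markov's inequality, let $n\to\infty$, and then let $a,k\to\infty$. This gives $R=o_P(\sqrt n)$, so (6) holds and Section 3.1 applies.

*(b)* By (11) with $a=0$, we have $\sup_t|R(t)|=O_P(\sqrt n)$. Since $S(\hat t)\le S(t^0)$, identity (5) gives

$$
L(\hat t)\le L(t^0)+O_P(\sqrt n).
$$

By (10) and (7),

$$
EL(t^0)\le C\sum_{j<J}2^jq\big(\sqrt{2\log2^j}\big)+C\rho^2m=o(n).
$$

Hence $L(\hat t)=o_P(n)$. ∎

Taking $a=\varrho\rho$ in (11) also extends the limit theorem for the pivot process to every $\varrho>0$. For $\varrho=0$ the process is not asymptotically equicontinuous, as [GW] observe: at $t=0$ one has $L-S=+W$ instead of $-W$. Coverage is unaffected, because the minimizer avoids bounded thresholds on the finest levels.

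## Appendix. The regression model satisfies (1)

As in [GW], let the wavelets be bounded and compactly supported, with derivatives in $L^2$. The basis may be periodized or boundary-corrected. Let $\gamma>1/2$.

The span of $\phi_1,\dots,\phi_n$ has an orthonormal basis of scaling functions $\varphi_{J,1},\dots,\varphi_{J,n}$, each of $L^1$ norm $O(n^{-1/2})$. For a fixed $K\ge1$, all but $O(1)$ of them have integral $n^{-1/2}$ and are supported in

$$
U_k=\{x\in[0,1]:|x-k/n|\le K/n\}.
$$

The discrete wavelet transform is the orthogonal change of basis $\mathcal W$ that sends $(\langle f,\varphi_{J,k}\rangle)_k$ to $\mu^n$. Thus $X=n^{-1/2}\mathcal Wy$ is normal with the covariance in (1), and

$$
\|\bar\mu-\mu^n\|^2=\sum_k\big(n^{-1/2}f(k/n)-\langle f,\varphi_{J,k}\rangle\big)^2
\le\frac Cn\Big(\|f\|_\infty^2+\sum_k\omega_k(f)^2\Big), \tag{12}
$$

where $\omega_k$ denotes oscillation on $U_k$.

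Let $g=\sum_{i\in I_j}\mu_i\phi_i$. Bounded overlap of supports gives

$$
\|g\|_\infty\le C2^{j/2}\|\mu_{I_j}\|,\qquad \|g'\|_{L^2}\le C2^j\|\mu_{I_j}\|.
$$

The inequality $(x-y)^2\le2\big|x|x|-y|y|\big|$ gives $\omega_k(g)^2\le4\int_{U_k}|gg'|$. Hence

$$
\sum_k\omega_k(g)^2\le C\|g\|_{L^2}\|g'\|_{L^2}\le C2^j\|\mu_{I_j}\|^2.
$$

The scaling block is treated in the same way. Since $\sum_j2^{j(1/2-\gamma)}<\infty$, the wavelet series converges uniformly to the continuous version of $f$, and Minkowski's inequality bounds the last bracket in (12) by a constant. This proves (1).

The means used in [GW, Section 7] are the coefficients of the step function $\bar f_n$ of cell averages of $f$. They also satisfy (1), because $\|f-\bar f_n\|_{L^2}^2\le n^{-1}\sum_k\omega_k(f)^2$.

**A note on the definition of the coefficients.** Genovese and Wasserman carry out their proofs with independent normal coefficients, and compute with the discrete transform. They also write the coefficients as $\sum_ky_k\int_{(k-1)/n}^{k/n}\phi_i$, but the theorem should not be read with that formula. For a continuous mother wavelet, the interior finest-level coefficients defined this way have variance $b\sigma^2/n$ with a constant $b<1$. Here $b$ is the squared norm of the projection of $\phi_i$ onto the step functions. At $f=0$ the universal rule would then give $S\le-(1-b)n/2+O_P(\sqrt n)$, so the ball would be empty with probability tending to one.

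## References

[B] Y. Baraud, Confidence balls in Gaussian regression. *Ann. Statist.* 32 (2004), 528–551.

[BD] R. Beran and L. Dümbgen, Modulation of estimators and confidence sets. *Ann. Statist.* 26 (1998), 1826–1856.

[BZ] P. C. Bellec and C.-H. Zhang, Second-order Stein: SURE for SURE and other applications in high-dimensional inference. *Ann. Statist.* 49 (2021); arXiv:1811.04121.

[CL] T. T. Cai and M. G. Low, Adaptive confidence balls. *Ann. Statist.* 34 (2006), 202–228.

[DJ] D. L. Donoho and I. M. Johnstone, Adapting to unknown smoothness via wavelet shrinkage. *J. Amer. Statist. Assoc.* 90 (1995), 1200–1224.

[GW] C. R. Genovese and L. Wasserman, Confidence sets for nonparametric wavelet regression. *Ann. Statist.* 33 (2005), 698–729; arXiv:math/0505632.

[L] K.-C. Li, Honest confidence regions for nonparametric regression. *Ann. Statist.* 17 (1989), 1001–1008.

[P] D. Pollard, *Empirical Processes: Theory and Applications*. IMS, 1990.

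[RV] J. Robins and A. van der Vaart, Adaptive nonparametric confidence sets. *Ann. Statist.* 34 (2006), 229–253.

[S] C. Stein, Estimation of the mean of a multivariate normal distribution. *Ann. Statist.* 9 (1981), 1135–1151.
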